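\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{maincor}[mainth]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
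\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[An effective cone theorem for GHV]{An Effective Kawamata--Morrison Cone Theorem\\ for Generalized Hyperelliptic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawamata--Morrison Cone Conjecture is known for Generalized Hyperelliptic Varieties, and for all finite quotients of abelian varieties, by arguments that give no bound on the fundamental domain. We bound the degrees of the divisors which span it. The bound is polynomial in the discriminant when the indecomposable summands of the nef cone are rational. In general it is exponential in the square root of the discriminant, up to logarithmic factors, and this is attained. For every such variety we also determine the logarithm of the least degree of a polyhedral cone whose translates cover the effective nef cone, up to a factor depending only on the dimension.
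\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cone conjecture}
The nef cone of a variety with numerically trivial canonical class need not be polyhedral. Morrison \cite{Mor} and Kawamata \cite{Kaw} predicted that it is polyhedral up to automorphisms. We write $\Nef(Y)^e$ and $\overline{\Mov}(Y)^e$ for the effective parts of the nef and movable cones, and $\Nef(Y)^+$ for the cone spanned by the rational nef classes.

\begin{conjecture}[Kawamata--Morrison]\label{conj}
Let $Y$ be a smooth projective variety with $K_Y\equiv0$.
\begin{enumerate}
\item There is a rational polyhedral cone $\Pi$ which is a \emph{fundamental domain} for $\Aut(Y)$ on $\Nef(Y)^e$: its translates cover $\Nef(Y)^e$, and $\Pi$ and $\varphi^*\Pi$ have disjoint interiors whenever $\varphi^*\neq\mathrm{id}$.
\item The same holds for $\Bir(Y)$ on $\overline{\Mov}(Y)^e$.
\end{enumerate}
\end{conjecture}

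Prendergast-Smith \cite{Pr} proved the conjecture for abelian varieties. Monti and Quedo \cite{MQ} proved it for their \'etale quotients, the Generalized Hyperelliptic Varieties (GHV). Xu \cite[Theorem 6.1]{Xu} allowed actions with fixed points. Gachet \cite{Ga} treated finite quotients of more general products, as well as abelian varieties over perfect fields. These proofs rest on the reduction theory of \cite{AMRT}, completed by Looijenga's results \cite{Loo}. They show that $\Pi$ exists, but do not say how large its generators must be.

\subsection{The size of a fundamental domain}
This paper answers that question. Let $Y=X/G$, where $X$ is an abelian variety of dimension $n\ge2$ over an algebraically closed field and $G\le\Aut(X)$ is a finite group without nontrivial translations. The action need not be free. Fix an ample Cartier divisor $H$ on $Y$. We say that a cone has \emph{degree at most $T$}, where $T\ge2$, if it is spanned by finitely many nef Cartier classes $D$ with $D\cdot H^{n-1}\le T$. Throughout, $C$ denotes a positive constant \emph{depending only on $n$}, which may change from one occurrence to the next.

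The bounds involve three invariants. The first is
\[
\delta=\max\bigl\{2,\ H^n,\ |\det(D_a\cdot D_b\cdot H^{n-2})|\bigr\},
\]
where $D_1,\dots,D_\rho$ is a basis of the lattice of Cartier classes in $N^1(Y)$. The second is the absolute discriminant $\fd$ of the order $B\cap\End(X)$, where $B\subset\End_\bQ(X)$ is the algebra generated by $N^1(Y)_\bQ$. It satisfies $\fd\le\delta^C$, see Section~\ref{sec:prelim}. For the third, split the ample cone into indecomposable summands, with spans $V_1,\dots,V_s$. As $\varphi$ runs through the automorphisms of $Y$ preserving each $V_j$, the vectors
\[
\bigl(\log|\det(\varphi^*|_{V_j})|\bigr)_{1\le j\le s}
\]
form a discrete subgroup $\cU\subset\bR^s$. We let $\lambda$ be the covering radius of $\cU$ in its real span. We shall see that $\lambda=0$ exactly when all the $V_j$ are defined over $\bQ$.

\begin{mainth}\label{thmA}
The group $\Aut(Y)$ acts on $\Nef(Y)^e=\overline{\Mov}(Y)^e$ with a rational polyhedral fundamental domain of degree at most
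\[
\delta^C\quad\text{if }\lambda=0,\qquad\qquad
\delta^C\exp\bigl(C\,\fd^{1/2}(\log3\fd)^C\bigr)\quad\text{in general.}
\]
Both bounds are optimal in the following sense.
\begin{enumerate}
\item If a fundamental domain has degree at most $T$, then $T\ge\delta^{1/C}$.
\item For every $n\geq3$ there is a sequence of polarized complex GHV of dimension $n$, with $\fd\to\infty$ and $\delta\le C\fd$, for which moreover $T\ge\exp(\fd^{1/2}/C)$.
\end{enumerate}
\end{mainth}

The second result gives the right order of magnitude for each individual variety. It shows that, for a covering cone, $\lambda$ is the only obstruction to a polynomial bound, and that the \emph{number} of cones needed is always polynomial.

\begin{mainth}\label{thmB}
Let $T(Y,H)$ be the least $T\geq 2$ such that the translates of some cone of degree at most $T$ cover $\Nef(Y)^e$. Then
\[
C^{-1}(\log\delta+\lambda)\ \le\ \log T(Y,H)\ \le\ C(\log\delta+\lambda).
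\]
Moreover, $\Nef(Y)^e$ is the support of an $\Aut(Y)$-invariant rational simplicial fan with at most $\delta^C$ orbits of cones. Each orbit contains a cone of degree at most $(\delta e^\lambda)^C$, and the stabilizers of the maximal cones act trivially on $N^1(Y)$.
\end{mainth}

For $G$ trivial, the next statement gives effective forms of the finiteness theorems of Lenstra--Oort--Zarhin \cite{LOZ} and Narasimhan--Nori \cite{NN}.

\begin{maincor}\label{corC}
Up to $\Aut(Y)$, there are at most $\delta^C$ contractions of $Y$, and at most $(d\delta)^C$ ample Cartier classes $M$ with $M^n\le d$. Each such class is equivalent to one with $M\cdot H^{n-1}\le d\,(\delta e^\lambda)^C$.
\end{maincor}

We do not determine the best constants $C$. We also do not know whether a single convex fundamental domain of degree at most $(\delta e^\lambda)^C$ always exists.

The proof starts from the perfect cones of Voronoi and Koecher \cite{Ko}. Minkowski's theorems show that each of them is the image of a small cone under an endomorphism of small determinant. We then shorten this endomorphism by an automorphism, using the spectral gap for congruence subgroups. A spectral gap was used in a similar way by Li and Margulis \cite{LM} for orthogonal groups, and by Chu and Li \cite{CL} for Fuchsian groups. Other quantitative results in reduction theory are in \cite{CS,DO}. To obtain a convex domain we use the Dirichlet construction, as in \cite{Loo}. Bounding it near the boundary of the nef cone requires a version of the shortening step in which a given face is fixed pointwise (Proposition~\ref{relative}).

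Section~\ref{sec:ghv} collects the geometric facts we need, and Section~\ref{sec:prelim} translates $\delta$, $\fd$ and $\lambda$ into algebra. Section~\ref{sec:red} treats perfect cones and Section~\ref{sec:gap} the shortening step. The main results are proved in Section~\ref{sec:proof}.

\section{Generalized Hyperelliptic Varieties}\label{sec:ghv}

The quotient $Y=X/G$ is a GHV when $G$ is nontrivial and acts freely. In this section we relate $Y$ to $X$ without assuming either condition. Let $\pi\colon X\to Y$ be the quotient map, and put
\[
V=N^1(Y),\qquad \Omega=\Amp(Y),\qquad \Omega^+=\Nef(Y)^+ .
\]
Let $\Lambda\subset V$ be the lattice of Cartier classes, of rank $\rho$, and let $\Gamma\le\mathrm{GL}(\Lambda)$ be the image of $\Aut(Y)$. We write the elements of $G$ as $g(x)=g_0x+\tau_g$, with linear part $g_0$.

\begin{proposition}\label{geom}
The following hold.
\begin{enumerate}
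\item $|G|\le C$.
\item The map $\pi^*$ identifies $V$ with $N^1(X)^G$ and $\Omega$ with $\Amp(X)^G$. If $D$ is a $G$-invariant Cartier class on $X$, then $|G|D\in\Lambda$.
\item $\Omega^+=\Eff(Y)=\Nef(Y)^e=\overline{\Mov}(Y)^e$.
\item For a suitable origin of $X$, every unit of $\End(X)$ which commutes with all the $g_0$ and is congruent to $1$ modulo $|G|$ descends to $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $g\mapsto g_0$ is injective. A finite subgroup of $\End(X)^\times$ acts faithfully on $X[\ell]$ when $\ell\in\{3,5\}$ is not the characteristic, which gives (i). The norm of a line bundle $D$ on $X$ is a line bundle on $Y$ with pull-back $\sum_g g^*D$. Since $\pi$ is finite, (ii) follows. On $X$, effective divisors are nef and nef line bundles are numerically effective. Pull-backs and norms transfer this to rational classes on $Y$, which gives (iii).

Summing $\tau_{gh}=g_0\tau_h+\tau_g$ over $h$ gives $|G|\tau_g=(1-g_0)\sum_h\tau_h$. Move the origin to a point $o$ with $|G|o=\sum_h\tau_h$. Then all the $\tau_g$ are killed by $|G|$, so a unit as in (iv) commutes with $G$.
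\end{proof}

\begin{remark}
A complex GHV contains no rational curve, so $\Bir(Y)=\Aut(Y)$ and the two parts of Conjecture~\ref{conj} coincide. The further equality $\Nef(Y)^e=\Nef(Y)$ stated in \cite{MQ} should be read on rational classes: the examples of Section~\ref{sec:examples} have irrational nef rays which are not effective.
\end{remark}

\section{Preliminaries on abelian varieties}\label{sec:prelim}

In this section we describe $\Omega$ inside an algebra with involution, keeping track of sizes. The qualitative facts are in \cite[\S\S19--21]{Mum}; see also \cite[Section 6]{MQ}.

\subsection{The algebra generated by the divisors}
Put $L=\pi^*H$. Let $u\mapsto u'$ be the Rosati involution of $L$ and let $\Tr$ be the trace on a Tate module. The map $D\mapsto\phi_L^{-1}\phi_D$ identifies $V_\bQ$ with the symmetric elements of $\End_\bQ(X)$ that commute with all the $g_0$. It sends $H$ to $1$, and pull-back by $u$ becomes $x\mapsto u'xu$. Let $B$ be the algebra generated by $V_\bQ$. It is semisimple, of dimension at most $4n^2$, and $V_\bQ$ is its space of symmetric elements.

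We have $B_\bR=\prod_{j=1}^sB_j$, where $B_j$ is a matrix algebra over $\bR$, $\bC$ or $\bH$ and the involution is the conjugate transpose. Accordingly $V=\bigoplus V_j$ and $\Omega=\bigoplus\Omega_j$, where $\Omega_j$ is the indecomposable cone of positive definite matrices. The cone $\Omega$ is self-dual for $\langle x,y\rangle=\Tr(xy')$, and covolumes refer to this inner product. We write $|u|$ for the operator norm on $B_\bR$. It agrees with $\langle u,u\rangle^{1/2}$ up to a factor $C$.

Expanding the Riemann--Roch identity $(H+tx)^n=H^n\det(1+tx)^{1/2}$, with the determinant taken on a Tate module, gives
\begin{equation}\label{eq:deg}
x\cdot H^{n-1}=\frac{H^n}{2n}\Tr x,\qquad
x\cdot y\cdot H^{n-2}=\frac{H^n}{4n(n-1)}\bigl(\Tr x\,\Tr y-2\Tr xy\bigr).
\end{equation}
Thus a nef class $x$ has degree $H^n|x|$ up to a factor $C$, and
\begin{equation}\label{eq:disc}
|\det(D_a\cdot D_b\cdot H^{n-2})|=(n-1)\Bigl(\frac{H^n}{2n(n-1)}\Bigr)^{\rho}\covol(\Lambda)^2 .
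\end{equation}

Let $B=\prod_iB^{(i)}$ be the decomposition into simple $\bQ$-algebras. The symmetric part of the centre is a product $F=\prod_iF^{(i)}$ of totally real fields. The indices $j$ correspond to the homomorphisms $\sigma_j\colon F\to\bR$. We call the set of indices coming from one $F^{(i)}$ a \emph{packet}. A partial sum of the $V_j$ is defined over $\bQ$ if and only if its unit element is rational, that is, if and only if it is indexed by a union of packets. Let $W\subset\bR^s$ be the space of vectors with sum zero on each packet.

Let $N_j(u)$, $N^{(i)}(u)$ and $N(u)$ be the absolute values of the determinants of left multiplication by $u$ on the real vector spaces $B_j$, $B^{(i)}_\bR$ and $B_\bR$. The ratio $a_j=\dim V_j/\dim B_j$ is constant on packets, and $x\mapsto uxu'$ multiplies volumes in $V_j$ by $N_j(u)^{2a_j}$. Define a surjection
\[
\nu\colon\Omega\longrightarrow\bR^s,\qquad \nu(x)=\bigl(a_j\log N_j(x)\bigr)_j .
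\]
Up to a constant factor, $N_j^{-a_j}$ is the characteristic function of the cone $\Omega_j$ \cite[\S\S I.3, III.4]{FK}. Hence a linear automorphism $\varphi$ of $\Omega$, which necessarily permutes the $\Omega_j$, acts on $\nu$ by that permutation followed by a translation. If $\varphi$ preserves each $V_j$, then
\begin{equation}\label{eq:nu}
\nu(\varphi x)=\nu(x)+\bigl(\log|\det(\varphi|_{V_j})|\bigr)_j .
\end{equation}
We write $\Gamma^\circ\le\Gamma$ for the subgroup preserving each $V_j$. Its index is at most $C$.

\subsection{Orders and heights}
Put $m=\deg\phi_L\le C(H^n)^2$, so that $m\Lambda\subset\End(X)$. We use three orders of $B$,
\[
\cO\subset\cR\subset\cM .
\]
Here $\cO$ is the ring generated by $m\Lambda$, which is stable under the involution, $\cR=\{u\in B: u'\in\End(X)\}$, and $\cM$ is a maximal order. Discriminants of orders are taken over $\bZ$ for the reduced trace, in absolute value. Thus $\fd=\disc\cR$. By Proposition~\ref{geom}(iv), the group
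\[
\Gamma_0=\cR^\times\cap(1+|G|\cR)
\]
acts on $V$ through $\Gamma$, by $\gamma\cdot x=\gamma x\gamma'$.

\begin{definition}
An order in a $\bQ$-algebra with a positive involution is \emph{$T$-small} if it is stable under the involution and contains a $\bQ$-basis of the algebra made of elements of norm at most $T$. The \emph{denominator} of $u\in B$ is the least integer $q\geq1$ with $qu\in\cO$. The \emph{height} of $u$ is $\max\{2,q,|u|\}$.
\end{definition}

A nonzero element $u$ of a $T$-small order has $|u|\ge1$, because the eigenvalues of $uu'$ form a Galois-stable set of algebraic integers, not all zero. The discriminant of such an order is at most $T^C$, and so is its index in a maximal order.

\begin{lemma}\label{small}
The lattice $\Lambda$ has a basis of norm at most $\delta^C$, and $\covol(\Lambda)\ge\delta^{-C}$. The order $\cO$ is $\delta^C$-small. The numbers $\fd$, $[\cM:\cO]$ and $\covol(\cO\cap B^{(i)})$ are at most $\delta^C$. The elements of $\Lambda$ and of its dual lattice $\Lambda^\vee$ have a common denominator at most $\delta^C$.
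\end{lemma}

\begin{proof}
Nonzero elements of $m\Lambda$ are symmetric endomorphisms, so they have norm at least $1$. By \eqref{eq:disc} we have $\covol(\Lambda)\le\delta^C$. Minkowski's second theorem now gives the first claim. Monomials of length at most $\dim B$ in a basis of $m\Lambda$ span $B$, so $\cO$ is $\delta^C$-small. This bounds $\fd$ and $[\cM:\cO]$. The central idempotents lie in $\cM$, hence have height at most $\delta^C$, and this bounds $\covol(\cO\cap B^{(i)})$. Finally, the Gram matrix of $m\Lambda$ is integral with determinant at most $\delta^C$.
\end{proof}

We shall often use the following consequence of Cramer's rule. For $T\ge\delta$, sums, products and inverses of elements of height at most $T$ have height at most $T^C$. If $z\in\overline\Omega$ is rational of height at most $T$, its \emph{support} is the symmetric idempotent $e$ with $eB=zB$. It equals $1-p(z)/p(0)$, where $p$ is the characteristic polynomial of $z$ with the zero roots removed. Hence $e$ has height at most $T^C$, and $T^Cz-e\in\overline\Omega$.

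\subsection{Central units}
Let $\cO_F$ be the maximal order of $F$. By Dirichlet's theorem, $\Log u=(\log|\sigma_j(u)|)_j$ maps $\cO_F^\times$ onto a lattice in $W$.

\begin{lemma}\label{units}
There is a number $\lambda_1\le C\fd^{1/2}(\log3\fd)^C$, equal to $0$ if $W=0$, with the following property. For every idempotent $\varepsilon\in\cM$, the lattice
\[
\Log\{u\in\cO_F^\times:\ \varepsilon+u(1-\varepsilon)\in\Gamma_0\}
\]
has covering radius at most $\lambda_1$ in $W$. Moreover, $\cU$ is a lattice in $W$. In particular, $\lambda=0$ if and only if $W=0$, if and only if all the $V_j$ are rational.
\end{lemma}

\begin{proof}
Put $c=[\cM:\cR]$. The proportion of units in the finite ring $\cR/c\cM$ is at least $\prod_{p\mid c}(1-1/p)^{\dim B}$. Since $\cR^\times=\cR\cap\cM^\times$, we get
\[
[\cM^\times:\Gamma_0]\le C\,\frac{|(\cM/c\cM)^\times|}{|(\cR/c\cM)^\times|}\le Cc(\log3c)^C .
\]
The map $u\mapsto\varepsilon+u(1-\varepsilon)$ is a homomorphism $\cO_F^\times\to\cM^\times$. So the same bound holds for the index of our lattice in $\Log\cO_F^\times$. By Landau's bound for regulators (see \cite{Si}), the latter has covolume at most $Cd_F^{1/2}(\log3d_F)^C$, where $d_F=\disc\cO_F$. We also have $c^2d_F\le c^2\disc\cM=\fd$. Thus our lattice has covolume at most $C\fd^{1/2}(\log3\fd)^C$. Its nonzero vectors have length at least $1/C$, because the degree of $F$ is bounded. Minkowski's second theorem then bounds the covering radius by $C$ times the covolume.

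An element of $\Gamma^\circ$ is $F$-linear and preserves a lattice. Its determinant over $F$ is therefore a unit, so $\cU\subset\Log\cO_F^\times$. A unit $u\in\cO_F^\times\cap\Gamma_0$ acts on $V_j$ by the scalar $\sigma_j(u)^2$. The case $\varepsilon=0$ then shows that $\cU$ spans $W$.
\end{proof}

\section{Reduction theory in convex geometry}\label{sec:red}

In this section we carry out the Voronoi--Koecher construction \cite{Ko} with bounds. Put
\[
S=(\Lambda\cap\overline\Omega)\setminus\{0\},\qquad
P=\{\xi\in\overline\Omega:\ \langle\xi,z\rangle\ge1\text{ for all }z\in S\}.
\]

\begin{definition}
The \emph{minimal vectors} of $\xi\in P$ are the $z\in S$ with $\langle\xi,z\rangle=1$. We call $\xi$ \emph{perfect} if they span $V$. In that case they generate the \emph{perfect cone} $\sigma(\xi)$.
\end{definition}

The group $\Gamma$ permutes the perfect cones, acting on the elements $\xi$ by the inverse transpose.

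\begin{lemma}\label{hermite}
We have $P\subset\Omega$. If $\xi$ is perfect, then its denominator is at most $\delta^C$, and $\delta^{-C}\le N^{(i)}(\xi)\le\delta^C$ for all $i$.
\end{lemma}

\begin{proof}
Let $\xi\in P\cap\Omega$ and $0\ne v\in\cO$. The element $vv'$ is the class of $(v')^*L$, so $|G|vv'\in S$ by Proposition~\ref{geom}(ii). Hence
\begin{equation}\label{eq:min}
\langle\xi^{1/2}v,\xi^{1/2}v\rangle=\langle\xi,vv'\rangle\ge1/|G| .
\end{equation}
The lattice $\xi^{1/2}(\cO\cap B^{(i)})$ has covolume at most $\delta^CN^{(i)}(\xi)^{1/2}$. By Minkowski's theorem, $N^{(i)}(\xi)\ge\delta^{-C}$. For arbitrary $\xi\in P$, apply this to $\xi+t\cdot 1$ and let $t\to0^+$. It follows that $\xi$ is invertible, so $P\subset\Omega$.

Now let $\xi$ be perfect. Choose $\rho$ independent minimal vectors, and let $\iota$ be the index in $\Lambda$ of the lattice they generate. The map $x\mapsto\xi^{1/2}x\xi^{1/2}$ sends them to semipositive elements of trace $1$. Hadamard's inequality gives
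\begin{equation}\label{eq:had}
\iota\,\covol(\Lambda)\prod_jN_j(\xi)^{a_j}\le1 .
\end{equation}
Since $a_j$ is constant on packets, the lower bounds already obtained give $N^{(i)}(\xi)\le\delta^C$ and $\iota\le\delta^C$. Finally, $\iota\xi\in\Lambda^\vee$.
\end{proof}

\begin{proposition}\label{fan}
The perfect cones meet along common faces, and their union is $\Omega^+$.
\end{proposition}

\begin{proof}
If $\xi$ and $\xi_1$ are perfect, then $\xi_1-\xi$ is nonnegative on $\sigma(\xi)$ and nonpositive on $\sigma(\xi_1)$. So the two cones meet in the face spanned by the common minimal vectors.

The set $P$ is closed, convex and contained in $\Omega$. Near each of its points it is therefore defined by finitely many of the inequalities, and its extreme points are the perfect elements. By Farkas' lemma, if $\langle\cdot,x\rangle$ attains its minimum on $P$ at a perfect $\xi$, then $x\in\sigma(\xi)$.

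For $x\in\Omega$ this function is proper on $P$, so it attains its minimum at an extreme point. Now let $x=\sum t_kz_k\in\Omega^+$, with $t_k>0$ and $z_k\in S$. Applying the previous case to $x+t\cdot1$ with $t\to0^+$, we see that the infimum of $\langle\cdot,x\rangle$ on $P$ equals its infimum on the perfect elements. This is attained, because for perfect $\xi$ the numbers $\langle\xi,z_k\rangle$ are positive rationals with bounded denominators.
\end{proof}

\begin{proposition}\label{voronoi}
Let $\xi$ be perfect. There is $g\in\cO\cap B^\times$ such that:
\begin{enumerate}
\item $N(g)\le\delta^C$, and $g^{-1}$ has denominator at most $\delta^C$;
\item $\xi_0=g'\xi g$ has height at most $\delta^C$;
\item every minimal vector of $\xi$ is of the form $gwg'$, with $w$ of height at most $\delta^C$.
\end{enumerate}
Consequently $\xi$ has at most $\delta^C$ minimal vectors, and there are at most $\delta^C$ orbits of perfect cones under $\Gamma$.
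\end{proposition}

\begin{proof}
By \eqref{eq:min}, Lemma~\ref{hermite} and Minkowski's second theorem, the lattice $\xi^{1/2}\cO$ has a basis of norm at most $\delta^C$. The determinant of left multiplication is a nonzero polynomial of degree $\dim B$. Hence some combination $\xi^{1/2}g$ of this basis, with coefficients in $\{0,\dots,\dim B\}$, is invertible. Then $N(g)\le\delta^C$ and $N(g)g^{-1}\in\cO$. We also have $|\xi_0|=|\xi^{1/2}g|^2\le\delta^C$, and Lemma~\ref{hermite} bounds the denominator of $\xi_0$.

For a minimal vector $z$, the element $w=g^{-1}z(g')^{-1}$ is semipositive and satisfies $\langle\xi_0,w\rangle=1$. Thus $|w|\le C|\xi_0^{-1}|\le\delta^C$, and its denominator is bounded by (i).

There are at most $\delta^C$ elements of height at most $\delta^C$. This bounds the number of minimal vectors and the number of possible $\xi_0$. The left ideal $\cO g$ has index $N(g)$ in $\cO$, so there are at most $\delta^C$ possibilities for it. It determines $g$ up to left multiplication by $\cO^\times$, and $\cO^\times\cap\Gamma_0$ has index at most $C$ in $\cO^\times$. Replacing $g$ by $\gamma g$ with $\gamma\in\Gamma_0$, while keeping $\xi_0$, replaces $\sigma(\xi)$ by $\gamma\cdot\sigma(\xi)$. This proves the last claim.
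\end{proof}

\section{Small representatives under arithmetic groups}\label{sec:gap}

The element $g$ of Proposition~\ref{voronoi} has small determinant, but $|g|$ may be large. In this section we reduce it by means of $\Gamma_0$.

\subsection{Volume and spectral gap}
Let $A$ be a simple $\bQ$-algebra with a positive involution, of dimension at most $4n^2$. Let $\cG\subset A_\bR^\times$ be the group of elements of reduced norm one. By Albert's classification, $\cG$ is a power of $\mathrm{SL}_r(\mathbb F)$, where $\mathbb F$ is $\bR$, $\bC$ or $\bH$. Only finitely many such Lie groups occur, and we fix a Haar measure on each. Suppose that $\cG$ is not compact, that is, $r\ge2$. We use two known results.

\begin{theorem}[Volume formula]\label{volume}
If $\mathcal A$ is a maximal order of $A$, then $(\mathcal A\cap\cG)\backslash\cG$ has volume at most $C(\disc\mathcal A)^{1/2}$.
\end{theorem}

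Indeed, let $A$ have degree $d$ over its centre $Z$, with local indices $d_{\mathfrak p}$. By \cite[Theorem 3.7]{Pra}, up to a constant depending only on $\cG$, the volume is
\[
\Bigl(\frac{\disc\mathcal A}{\disc\cO_Z}\Bigr)^{1/2}\ \prod_{k=2}^d\zeta_Z(k)\ \prod_{\mathfrak p}\ \prod_{0<k<d,\ d_{\mathfrak p}\nmid k}\bigl(1-|\cO_Z/\mathfrak p|^{-k}\bigr).
\]

\begin{theorem}[Uniform spectral gap]\label{tau}
There are a compact set $Q\subset\cG$ and a number $\kappa>0$, depending only on the Lie group $\cG$, with the following property. For every congruence subgroup $\Gamma_1\subset A\cap\cG$ and every $\psi\in L^2(\Gamma_1\backslash\cG)$ of mean zero,
\[
\max_{q\in Q}\|q\psi-\psi\|_2\ge\kappa\|\psi\|_2 .
\]
\end{theorem}

For $r\ge3$ this is Kazhdan's property (T). For $\mathrm{SL}_2(\bR)$ and $\mathrm{SL}_2(\bC)$ it follows from the Jacquet--Langlands correspondence \cite{JL} and the bound of Gelbart--Jacquet \cite{GJ}, which does not depend on the number field. The case of $\mathrm{SL}_2(\bH)$ reduces to that of $\mathrm{SL}_2(\bR)$ by the restriction principle of Burger--Sarnak \cite{BS}. See \cite{Cl} for general groups.

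\begin{proposition}\label{shorten}
Let $A$ be a semisimple $\bQ$-algebra of dimension at most $4n^2$ with a positive involution. Let $T\geq2$, let $\cO_A$ be a $T$-small order, and let $a\le T$ be a positive integer. Suppose that $g\in A^\times$ has denominator at most $T$ with respect to $\cO_A$, and that $T^{-1}\le N_j(g)\le T$ on every simple factor of $A_\bR$. Then there is $\gamma\in\cO_A^\times\cap(1+a\cO_A)$ with $|\gamma g|\le T^C$.
\end{proposition}

\begin{proof}
Choose a maximal order $\mathcal A\supset\cO_A$ and put $f=a[\mathcal A:\cO_A]\le T^C$. Let $\Gamma_1$ be the group of elements of reduced norm one in $1+f\mathcal A$. It lies in $\cO_A^\times\cap(1+a\cO_A)$. By polar decomposition, $g=cpk$, where $c$ is a positive scalar on each real factor, $p$ is positive of reduced norm one, and $k$ is unitary. We have $|c|\le T$, so it suffices to bound $|\gamma p|$.

The denominator of $g^{-1}$ is at most $T^C$. Hence, for $1\ne\gamma\in\Gamma_1$,
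\begin{equation}\label{eq:inj}
|\gamma-1|\ge1,\qquad |p^{-1}\gamma p-1|=|g^{-1}(\gamma-1)g|\ge T^{-C}.
\end{equation}
The group $\Gamma_1$ is a product over the simple factors of $A$, so we can work in one factor at a time. If the corresponding group $\cG$ is compact, take $\gamma=1$. Otherwise $\Gamma_1\backslash\cG$ has volume at most $T^C$, by Theorem~\ref{volume}. Let $\mu$ be its invariant probability measure. By \eqref{eq:inj}, there is a ball $U$ of radius $T^{-C}$ about $1\in\cG$ such that $U$ and $pU$ inject into $\Gamma_1\backslash\cG$. Their images have $\mu$-measure at least $T^{-C}$.

Enlarge $Q$ so that $1\in Q=Q^{-1}$. Let $E\subset\Gamma_1\backslash\cG$ be open with $\mu(E)\le1/2$. Theorem~\ref{tau}, applied to $\mathbf 1_E-\mu(E)$, gives
\[
\mu(EQ)\ge(1+\kappa^2/4)\,\mu(E).
\]
So for some $l\le C\log T$ the images of $UQ^l$ and $pUQ^l$ both have measure greater than $1/2$, and they meet. Thus $\gamma p\in UQ^{2l}U^{-1}$ for some $\gamma\in\Gamma_1$, and $|\gamma p|\le T^C$.
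\end{proof}

\subsection{Reduction relative to a face}
For the Dirichlet domain we must shorten a perfect cone without moving those of its generators which are already small.

\begin{proposition}\label{relative}
Let $T\ge\delta e^{\lambda_1}$. Let $z_1,\dots,z_r$, with $0\le r\le\rho$, be minimal vectors of a perfect element $\xi$, all of norm at most $T$. Then there is $\gamma\in\Gamma_0$ which fixes $z_1,\dots,z_r$ and satisfies $|\gamma\cdot z|\le T^C$ for every minimal vector $z$ of $\xi$.
\end{proposition}

\begin{proof}
Take $g$ from Proposition~\ref{voronoi} and write $z_1+\dots+z_r=gwg'$, with $w$ of height at most $\delta^C$. Let $e$ and $e_0$ be the supports of $gwg'$ and of $w$. They have height at most $T^C$, and $ez_k=z_k$ for all $k$. By Proposition~\ref{voronoi}(iii), it suffices to find $\gamma\in\Gamma_0$ with
\[
\gamma e=e,\qquad|\gamma g|\le T^C .
\]

We have $ge_0B=eB$, and $|ge_0|^2=|ge_0g'|\le\delta^C|gwg'|$. So $ge_0$ has height at most $T^C$. The affine space $ge_0+B(1-e_0)$ contains the invertible element $g$. As in the proof of Proposition~\ref{voronoi}, it therefore contains an invertible element $b$ of height at most $T^C$. Put $h=gb^{-1}$. Since $be_0=ge_0$, we have $he=e$. Both $h$ and $h^{-1}$ have denominator at most $T^C$, and it remains to bound $|\gamma h|$.

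Put $A=(1-e)B(1-e)$. Every $h\in B$ with $he=e$ is uniquely a sum $e+h_{12}+h_{22}$, with $h_{12}\in eB(1-e)$ and $h_{22}\in A$. If also $\gamma e=e$, then
\begin{equation}\label{eq:blocks}
(\gamma h)_{22}=\gamma_{22}h_{22},\qquad(\gamma h)_{12}=h_{12}+\gamma_{12}h_{22}.
\end{equation}
We multiply $h$ on the left by three elements $\gamma\in\Gamma_0$ with $\gamma e=e$. As $\Gamma_0\subset\cM^\times$, the denominators of $h^{\pm1}$ remain at most $T^C$.

\emph{Step 1: the determinants of $h_{22}$.} Maximal orders are hereditary \cite[Theorem 21.4]{Re}. So the saturated right ideal $\cM\cap eB$ is a direct summand of $\cM$, and equals $\varepsilon\cM$ for an idempotent $\varepsilon$. We have $\varepsilon e=e$ and $(1-e)\varepsilon=0$. For $u\in\cO_F^\times$, the element $\gamma_u=\varepsilon+u(1-\varepsilon)$ therefore satisfies
\[
\gamma_ue=e,\qquad(\gamma_u)_{22}=u(1-e).
\]
The simple factors of $A_\bR$ are indexed by a union of packets. Since $h_{22}^{\pm1}$ have denominators at most $T^C$, the determinant of $h_{22}$ on each simple factor of $A$ lies between $T^{-C}$ and $T^C$ in absolute value. Now $\lambda_1\le\log T$. By Lemma~\ref{units}, multiplication by a suitable $\gamma_u\in\Gamma_0$ gives the same bounds on each simple factor of $A_\bR$.

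\emph{Step 2: the block $h_{22}$.} Let $q$ be the denominator of $e$. The order $\cO_A=\bZ(1-e)+(\cO\cap A)$ contains $q^2(1-e)\cO(1-e)$, so it is $T^C$-small. Apply Proposition~\ref{shorten} with $a=q|G|$. We get $\gamma_1\in\cO_A^\times$, congruent to $1-e$ modulo $a\cO_A$, with $|\gamma_1h_{22}|\le T^C$. Since $a\cO_A\subset|G|\cO$, the element $e+\gamma_1$ lies in $\Gamma_0$. After multiplying by it, $|h_{22}|\le T^C$.

\emph{Step 3: the block $h_{12}$.} The lattice $|G|(\cO\cap eB(1-e))$ has covering radius at most $T^C$ in its span. Choose a point $y$ of it within this distance of $-h_{12}h_{22}^{-1}$. As $y^2=0$, we have $1+y\in\Gamma_0$. By \eqref{eq:blocks}, multiplication by $1+y$ preserves $h_{22}$ and makes $|h_{12}|\le T^C$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By \eqref{eq:deg} and $H^n\le\delta$, for the upper bounds it suffices to bound the norms of the generators of our cones.

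\subsection{The upper bound in Theorem~\ref{thmB}}
Put $T=\delta e^\lambda$ and let $\xi$ be perfect. By Lemma~\ref{hermite}, the vector $\nu(\xi)$ lies within $C\log\delta$ of $W$. By \eqref{eq:nu}, the action of $\Gamma^\circ$ on $\xi$ translates it by arbitrary elements of $\cU$. After such a move we may assume $T^{-C}\le N_j(\xi)\le T^C$ for all $j$.

Take $g$ and $\xi_0$ from Proposition~\ref{voronoi}. Then $N_j(g)^2=N_j(\xi_0)/N_j(\xi)$ also lies between $T^{-C}$ and $T^C$. Proposition~\ref{shorten}, with $a=|G|$, gives $\gamma\in\Gamma_0$ with $|\gamma g|\le T^C$. By Proposition~\ref{voronoi}(iii), the cone $\gamma\cdot\sigma(\xi)$ has degree at most $T^C$. Choose one such cone in each orbit. Their sum has degree at most $T^C$, and its translates cover $\Omega^+$ by Proposition~\ref{fan}.

To obtain the fan, subdivide the perfect cones barycentrically, taking as barycentre of a face the sum of the primitive generators of its extremal rays. This subdivision is $\Gamma$-invariant. A perfect cone has dimension $\rho\le C$ and at most $\delta^C$ rays, so it is divided into at most $\delta^C$ simplicial cones. Proposition~\ref{voronoi} now bounds the number of orbits, and the degrees grow by a factor at most $\delta^C$. An element of $\Gamma$ which preserves a maximal simplicial cone preserves the corresponding flag of faces. It fixes their barycentres, so it is the identity.\qed

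\begin{proof}[Proof of Corollary~\ref{corC}]
A contraction is determined by the smallest face of $\Nef(Y)$ containing the pull-back of an ample class. That class lies in the relative interior of a cone of the fan, and this cone determines the face. So there are at most $\delta^C$ contractions up to $\Aut(Y)$.

Move $M$ into one of the chosen maximal simplicial cones, with barycentres $w_1,\dots,w_\rho$, and write $M=\sum t_kw_k$. The numbers $M^{n-1}\cdot w_k$ are positive integers, so $0\le t_k\le M^n\le d$. This bounds $M\cdot H^{n-1}$. If the cone lies in $\sigma(\xi)$, then $\langle\xi,w_k\rangle\le\delta^C$. As in \eqref{eq:had}, the $w_k$ generate a sublattice of index at most $\delta^C$. Each cone thus contains at most $(d+1)^\rho\delta^C$ of the classes $M$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thmB}}
Suppose that $\Pi$ has degree at most $T$ and $\Gamma\cdot\Pi=\Omega^+$. As $\Gamma$ is countable, $\Pi$ has $\rho$ independent generators. Their sum $M$ is an ample Cartier class, and the Khovanskii--Teissier inequality gives
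\[
(H^n)^{(n-1)/n}\le M\cdot H^{n-1}\le\rho T .
\]
By \eqref{eq:deg} the generators have norm at most $CT$, so $\covol(\Lambda)\le T^C$. With \eqref{eq:disc} we obtain $\delta\le T^C$.

Write $x\in\Pi\cap\Omega$ as $\sum_{k=1}^\rho t_kz_k$, where $t_k\ge0$ and the $z_k$ are among the generators. For $t_k\geq0$, the function $N_j(\sum t_kmz_k)$ is a polynomial in the $t_k$. Its coefficients are mixed discriminants of semipositive operators, so they are nonnegative, and they are at most $T^C$. As $j$ runs through a packet, the coefficients of a fixed monomial run through the conjugates of an algebraic integer of $F^{(i)}$, because $mz_k\in\cM$. Hence they are either all zero or all between $T^{-C}$ and $T^C$. Comparing term by term,
\[
N_j(x)\le T^CN_l(x)\qquad\text{whenever $j$ and $l$ lie in the same packet.}
\]

Let $\bar\nu\colon\Omega\to W$ be $\nu$ followed by the orthogonal projection. We have shown that $\bar\nu(\Pi\cap\Omega)$ has diameter at most $C\log T$. The same holds for every translate of $\Pi$, since the elements of $\Gamma$ are rational and so permute the packets. By \eqref{eq:nu} and $[\Gamma:\Gamma^\circ]\le C$, the torus $W/\cU$ is covered by at most $C$ sets of diameter at most $C\log T$. The torus is connected and has diameter $\lambda$. Therefore $\lambda\le C\log T$. This completes the proof of Theorem~\ref{thmB}, and also proves Theorem~\ref{thmA}(i).\qed

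\subsection{The fundamental domain of Theorem~\ref{thmA}}
Put $T=\delta e^{\lambda_1}$. By Lemma~\ref{units}, it suffices to construct a fundamental domain of degree at most $T^C$.

\begin{lemma}\label{eta}
There is $\eta\in\Lambda^\vee$ with $\eta-1\in\Omega$ and $|\eta|\le\delta^C$ whose stabilizer in $\Gamma$, for the dual action, is trivial.
\end{lemma}

\begin{proof}
Consider the elements $\eta=t\cdot1+v$ with $|v|\le t/2$. A linear automorphism of $\Omega$ which fixes one of them preserves $(\eta-\overline\Omega)\cap(\overline\Omega-\eta)$, so it has norm at most $C$. At most $\delta^C$ automorphisms of $\Lambda^\vee$ have such a norm. Each nontrivial one fixes a proper subspace, and some $v\in\Lambda^\vee$ with $|v|\le\delta^C$ lies outside all these subspaces. Each subspace meets the line $v+\bR\cdot1$ in at most one point. So we may choose $t$ with $2|v|+4\le t\le\delta^C$ and $t\cdot1\in\Lambda^\vee$ such that $t\cdot1+v$ avoids them all.
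\end{proof}

Define the Dirichlet domain
\[
\Pi=\{x\in\Omega^+:\ \langle\eta,x\rangle\le\langle\eta,\varphi x\rangle\text{ for all }\varphi\in\Gamma\}.
\]
It is a convex cone. Since $\eta$ takes positive integer values on $S$, it attains a minimum on every orbit in $\Omega^+$. Hence $\Gamma\cdot\Pi=\Omega^+$, and $\Pi$ has nonempty interior. If $\Pi$ and $\varphi^{-1}\Pi$ share an interior point, then $\langle\eta,x\rangle=\langle\eta,\varphi x\rangle$ on an open set, so $\varphi=\mathrm{id}$. It remains to prove that $\Pi$ has degree at most $T^C$.

\begin{lemma}\label{smallcones}
The cone $\Pi$ is covered by a finite set $\Sigma$ of perfect cones, all of whose minimal vectors have norm at most $T^C$.
\end{lemma}

\begin{proof}
Write $x\in\Pi$ as $\sum_{k=1}^rt_kz_k$, where $r\le\rho$, $t_1\ge\dots\ge t_r>0$, and the $z_k$ are minimal vectors of one perfect element $\xi$. Put $T_0=T$. Suppose that $z_1,\dots,z_{l-1}$ have norm at most $T_{l-1}$, where $T_{l-1}\ge T$. By Proposition~\ref{relative}, some $\varphi\in\Gamma$ fixes them and satisfies $|\varphi z_k|\le T_{l-1}^C$ for all $k$. The inequality $\langle\eta,x\rangle\le\langle\eta,\varphi x\rangle$ gives
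\[
t_l\langle\eta,z_l\rangle\le\sum_{k\ge l}t_k\langle\eta,\varphi z_k\rangle\le t_l\,T_{l-1}^C .
\]
Hence $|z_l|\le T_l$, with $T_l=T_{l-1}^C$. After at most $\rho$ steps, all the $z_k$ have norm at most $T^C$. One more application of Proposition~\ref{relative} moves $\sigma(\xi)$ to a perfect cone which still contains $x$ and whose minimal vectors have norm at most $T^C$. There are only finitely many such cones.
\end{proof}

Let $\Phi$ be the set of $\varphi\in\Gamma$ which map some cone of $\Sigma$ to a cone of $\Sigma$. Such a $\varphi$ maps $\rho$ independent lattice vectors of norm at most $T^C$ to vectors of norm at most $T^C$. So $\Phi$ is finite and its elements have norm at most $T^C$. For $\sigma\in\Sigma$ put
\[
\Pi_\sigma=\{x\in\sigma:\ \langle\eta,x\rangle\le\langle\eta,\varphi x\rangle\text{ for all }\varphi\in\Phi\}.
\]
In the basis of $\Lambda$ given by Lemma~\ref{small}, this cone is cut out by integral inequalities with coefficients at most $T^C$. By Cramer's rule it has degree at most $T^C$.

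Let $x\in\Pi_\sigma$ be interior to $\sigma$, and choose $\varphi\in\Gamma$ with $\varphi x\in\Pi$. The point $\varphi x$ is interior to $\varphi\sigma$ and lies in a cone of $\Sigma$. By Proposition~\ref{fan} that cone is $\varphi\sigma$, so $\varphi\in\Phi$. Then $\langle\eta,x\rangle\le\langle\eta,\varphi x\rangle$, which shows that $x\in\Pi$. Taking closures, $\Pi_\sigma=\Pi\cap\sigma$ whenever $\Pi\cap\sigma$ has nonempty interior. These finitely many closed cones cover a dense subset of the convex cone $\Pi$, hence all of it. Thus $\Pi$ is spanned by their generators, and it has degree at most $T^C$.\qed

\subsection{Proof of Theorem~\ref{thmA}(ii)}\label{sec:examples}
We use the real quadratic orders of discriminant $5^{2k+1}$, whose large units are well known, see \cite{La}. Put $\theta=(1+\sqrt5)/2$ and $\cO_k=\bZ+5^k\bZ[\theta]$. Let $(A_k,\Theta_k)$ be a very general principally polarized complex abelian surface with real multiplication by $\cO_k$. Then $\End(A_k)=\cO_k$, and the N\'eron--Severi lattice of $A_k$ is identified with $\cO_k$. Fix an elliptic curve $E$ without complex multiplication, and let $\Theta$ be the product polarization on $E^{n-2}$. For a point $\tau\in A_k$ of order two, put
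\[
Y_k=(A_k\times E^{n-2})/\langle g\rangle,\qquad g(x,y)=(x+\tau,-y).
\]
This is a GHV of dimension $n$. Choose $H$ with $\pi^*H\equiv2(\Theta_k+\Theta)$. The order $\cR$ is $\cO_k\times\mathrm{Mat}_{n-2}(\bZ)$, so $\fd=5^{2k+1}$. The number $H^n$ does not depend on $k$, and $\covol(\Lambda)\le C5^k$. Hence $\delta\le C\fd$ by \eqref{eq:disc}.

The Albanese variety of $Y_k$ is $A_k/\langle\tau\rangle$, and its endomorphism ring agrees with $\cO_k$ at the prime $5$. The linear part of an automorphism of it is therefore a unit $\pm\theta^l$ lying in $\cO_k\otimes\bZ_5$. We have $\theta^l=f_l\theta+f_{l-1}$, where the $f_l$ are the Fibonacci numbers, and $f_l$ has the same $5$-adic valuation as $l$. So $5^k$ divides $l$.

The ample cone of $Y_k$ is the sum of $\Amp(E^{n-2})$ and of two irrational half-lines pulled back from the Albanese variety. An element of $\Gamma^\circ$ scales these half-lines by $\theta^{2l}$ and $\theta^{-2l}$, with $5^k\mid l$. The space $W$ is a line, and so $\lambda\ge5^k\log\theta$. By Theorem~\ref{thmB}, a fundamental domain of degree at most $T$ must satisfy $\log T\ge\fd^{1/2}/C$.\qed

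\end{document}
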